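# Minimax Dynamic Regret for Online Kernel Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We study adversarial online regression with the square loss against sequences of functions that drift in the unit ball of a reproducing kernel Hilbert space. For every bounded kernel, every horizon $T$ and every path length $P$, we determine the minimax dynamic regret up to universal constants. For $P\ge1$ it equals

$$\inf_{u>0}\Big\{\frac Tu+P\,\sup_\rho\operatorname{tr}\big(\sqrt{I+u\Sigma_\rho}-I\big)\Big\},$$

where $\Sigma_\rho$ is the covariance operator of a design $\rho$. Consequently, the one-dimensional rate $T^{1/3}P^{2/3}$ is attainable exactly when $\operatorname{tr}\Sigma_\rho^{1/2}$ is bounded. For Sobolev and Matérn kernels of smoothness $s$ in dimension $d$, the rate has a phase transition at $s=d$, and it improves polynomially on earlier bounds for every $s>d/2$. The optimal forecaster needs no knowledge of $P$ or of the spectrum. We also give a polynomial-time forecaster whose regret is within a factor $O(\log^{3/2}T)$ of the minimax value.

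## 1 Introduction

In online kernel regression, each round $t=0,\dots,T-1$ begins with an input $x_t\in\mathcal X$. The forecaster predicts $\hat y_t$ and then observes a label $y_t\in[-1,1]$. Nothing is assumed about how the data are generated. When the environment changes, the benchmark is a sequence $f=(f_0,\dots,f_{T-1})$ in a reproducing kernel Hilbert space (RKHS) $\mathcal H$, and performance is measured by the *dynamic regret* [22]

$$R_T(f):=\sum_t(y_t-\hat y_t)^2-\sum_t(y_t-f_t(x_t))^2 .$$

Let $\mathcal F(P)$ be the set of sequences with $\max_t\|f_t\|\le1$ and path length $\sum_{t\ge1}\|f_t-f_{t-1}\|\le P$, in the norm of $\mathcal H$. The *minimax dynamic regret* $R_T^*(P)$ is the infimum over forecasters of the supremum of $R_T(f)$ over all data and all $f\in\mathcal F(P)$.

In the static case $P=0$, it is well understood how the spectrum of the kernel enters the regret [2, 9, 21]. For $P>0$ even the exponents were unknown for standard kernels, and Rokhlin [14] left open the problem of finding a lower bound. We determine $R_T^*(P)$ for every kernel.

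**Dynamic regret in finite dimension.** Gradient methods achieve $O(\sqrt{T(1+P)})$ in any Hilbert space [18, 22]. For curved losses in fixed dimension, Baby and Wang [1] showed that the optimal rate is $T^{1/3}P^{2/3}$ up to logarithms. Later work improved the dependence on the dimension [10, 17, 19]. These bounds grow polynomially with the dimension. Applied to a truncated feature expansion, they give the exponent $1/3$ for the Gaussian kernel, with extra logarithms. They lose a power of $T$ for kernels of finite smoothness.

**Non-stationary kernel regression.** Raj, Gaillard and Saad [13] and Baby, Hasson and Wang [2] aggregate restarted kernel forecasters. Rokhlin [14] and Rokhlin and Karapetyants [15] combine the discounted forecaster of [7] with random features or subspace approximations. The last two methods do not need to know the range of the labels or the norm of the comparator, whereas we treat both as known.

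Restarting has a visible cost. For smoothness $s$, using $M$ blocks gives at best the trade-off $M(T/M)^{d/(2s+d)}+TP^2/M^2$, that is, $T^{\frac{s+d}{3s+d}}P^{\frac{2s}{3s+d}}$. At $s=d$ this is $\sqrt{TP}$, while we show that the true exponent of $T$ is $1/3$. A restart discards the fine features of the target, which take the longest to learn. Table 1 compares the rates.

**Table 1.** Dynamic regret for $1\le P\le T$. Logarithms and static terms are omitted for earlier work. Our rates are exact orders.

| Paper | Kernel | Regret |
|---|---|---|
| Zhang, Lu and Zhou [18] | any | $\sqrt{TP}$ |
| Baby, Hasson and Wang [2] | Gaussian | $\sqrt{TP}$ |
| Rokhlin [14] | with random features | $T^{2/3}P^{1/3}$ |
| Rokhlin and Karapetyants [15] | Matérn | $T^{\frac{2s+d}{4s}}P^{\frac{2s-d}{4s}}$ |
| **This work** | Gaussian, or Matérn with $s>d$ | $T^{1/3}P^{2/3}$ |
| **This work** | Matérn, $s=d$ | $T^{1/3}P^{2/3}\log^{2/3}(eT/P)$ |
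| **This work** | Matérn, $d/2<s<d$ | $T^{\frac d{2s+d}}P^{\frac{2s}{2s+d}}$ |

**Multiscale and parameter-free methods.** Jacobsen et al. [8] view a comparator sequence as one element of an RKHS of functions of time. We do so after a change of time that is itself learned. Unbiased random approximations of the comparator, which we use at fine scales, were applied to dynamic regret in [17].

Our efficient algorithm runs one parameter-free learner per multiscale coefficient, all driven by the same loss gradient. This technique is used by Zhang, Cutkosky and Paschalidis [20] in time and by Liautaud, Gaillard and Wintenberger [11] in space. We apply it to data whitened by a Gaussian process, which turns its slow rate into a fast one. A batch relative of this step is the lava estimator [5].

**Context and notation.** The kernel $k$ satisfies $\sup_xk(x,x)=1$. We write $\phi(x)=k(x,\cdot)$, $\phi_t=\phi(x_t)$, and $K=(k(x_t,x_{t'}))_{t,t'}$. We assume $T\ge4$. Every path length lies in $[0,2T]$, and we set

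$$b=\min(1,P),\qquad m=\max(1,P),\qquad\text{so that } P=mb .$$

Clipping to $[-1,1]$ is denoted by $[\cdot]$. A number is *dyadic* if it equals $2^j$ with $j\in\mathbb Z$. The symbols $\lesssim$ and $\asymp$ hide universal constants unless stated otherwise. Other fixed bounds on the labels or on $\|f_t\|$ change only the constants, by rescaling.

## 2 Background and comparator representation

**Two spectral functionals.** For a finitely supported probability measure $\rho$ on $\mathcal X$, let $\Sigma_\rho=\mathbb E_\rho[\phi(x)\otimes\phi(x)]$. Define

$$\gamma(v)=\sup_\rho\operatorname{tr}\log(I+v\Sigma_\rho),\qquad \Lambda(u)=\sup_\rho\operatorname{tr}\big(\sqrt{I+u\Sigma_\rho}-I\big).$$

The first is a version of the maximal information gain [16]. The second measures the price of drift. Our rate is

$$\mathcal R_T(P)=\underbrace{\inf_{v>0}\Big\{\frac Tv+\gamma(v)\Big\}}_{\mathcal S_T}+\underbrace{\inf_{u>0}\Big\{\frac{Tb^2}u+m\Lambda(u)\Big\}}_{\mathcal D_T(P)}. \tag{1}$$

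The following elementary facts are proved in Appendix E.

**Lemma 1.**

1. $\sqrt{1+u}-1\le\Lambda(u)\le u/2$, and $\gamma(\varepsilon^2u)\le2\varepsilon\Lambda(u)$ for $0<\varepsilon\le1$.
2. $\log T+(TP^2)^{1/3}\lesssim\mathcal R_T(P)$.
3. Restricting $u,v$ in (1) to dyadic numbers in $[1,T]$ changes $\mathcal R_T(P)$ by at most a universal factor.

**Dyadic representation.** Fix a dyadic block length $n\ge1$. For $1\le r<T$, let $\ell_r$ be the largest power of two that divides $r$ and is at most $n$. Let $I_r=[r,r+\ell_r)\cap[0,T)$, and set

$$\theta_r=f_r-f_{r-\ell_r}\ \text{ if }\ell_r<n,\qquad \theta_r=f_r-f_0\ \text{ if }\ell_r=n .$$

Telescoping along the binary expansion of $t$ gives

$$f_t=f_{n\lfloor t/n\rfloor}+\sum_{r:\ \ell_r<n,\ t\in I_r}\theta_r=f_0+\sum_{r:\ t\in I_r}\theta_r. \tag{2}$$

At most $T/\ell$ indices have $\ell_r=\ell$. For $\ell<n$ these are odd multiples of $\ell$, so the intervals $[r-\ell,r]$ are disjoint and

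$$\sum_{r:\ \ell_r=\ell}\|\theta_r\|\le P. \tag{3}$$

**Gaussian forecasters.** Let $C$ be the Gram matrix of vectors $\psi_0,\dots,\psi_{T-1}$ in a Hilbert space, with $\psi_t$ known before $y_t$. Let $W$ be the inverse of the lower Cholesky factor of $I+C$, so that $W^\top W=(I+C)^{-1}$. Row $t$ of $W$ is known before $y_t$. Put $w_t=W_{tt}\in(0,1]$ and define $\mu_t$ by

$$(Wy)_t=w_t(y_t-\mu_t).$$

Then $\mu_t$ is the prediction of ridge regression fitted on the past, and $w_t^{-2}=1+\langle\psi_t,(I+\sum_{t'<t}\psi_{t'}\otimes\psi_{t'})^{-1}\psi_t\rangle$. The standard ridge identities [21] state that for every $z\in\mathbb R^T$,

$$\|Wz\|^2=\min_\vartheta\Big\{\sum_t(z_t-\langle\vartheta,\psi_t\rangle)^2+\|\vartheta\|^2\Big\},\qquad\prod_tw_t^{-2}=\det(I+C). \tag{4}$$

Since $1-w^2\le\log w^{-2}$, any predictions in $[-1,1]$ satisfy

$$\sum_t(y_t-\hat y_t)^2\le\sum_tw_t^2(y_t-\hat y_t)^2+4\log\det(I+C). \tag{5}$$

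The *Gaussian forecaster* with covariance $C$ predicts $[\mu_t]$. By (5), its loss is at most $\|Wy\|^2+4\log\det(I+C)$. We will also use that $C\mapsto\log\det(I+C)$ is monotone and subadditive on positive semidefinite matrices.

**Aggregation.** The square loss on $[-1,1]$ is $1/8$-exp-concave. Exponential weights with rate $1/8$ and prior $\pi$ on countably many experts therefore has loss at most that of any expert $e$ plus $8\log(1/\pi_e)$ [4, Ch. 3].

## 3 The minimax dynamic regret

### 3.1 Algorithm: Mixture of Time-Changed Gaussian Processes

A path of length $P$ becomes Lipschitz once it is parametrized by arc length. Our first forecaster guesses this parametrization at the resolution of blocks, and uses sparse corrections inside the blocks.

**Algorithm 1.** Run exponential weights over the following Gaussian forecasters. Uniform choices below define the prior.

1. Choose uniformly dyadic $u,v\in[1,T]$, and $P\in\{2T\cdot2^{-j}:0\le j\le\lceil\log_2(2T^2)\rceil\}$. Let $n\ge1$ be the smallest power of two with $n\ge(T/P)^{2/3}$, and let $M=\lceil T/n\rceil$.
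2. Choose uniformly a *clock* $\zeta_0\le\dots\le\zeta_{M-1}$ with values in $\{0,\frac1{2M},\dots,1\}$. Write $\zeta(t)=\zeta_{\lfloor t/n\rfloor}$.
3. Independently for each $r$ with $\ell_r<n$, choose $\tau_r\in\{0,1,2,\dots\}$ with probability $(1-q_r)q_r^{\tau_r}$, where $q_r=(\ell_r/n)^2$.
4. Use the covariance

$$C_{tt'}=k(x_t,x_{t'})\Big(\frac vT+\frac uT\sum_{j\ge1}\frac{m^2\cos(\pi j\zeta(t))\cos(\pi j\zeta(t'))}{m^2+j^2}+\sum_{r:\ \ell_r<n}\frac{\tau_r}{\ell_r}\mathbf 1_{\{t,t'\in I_r\}}\Big). \tag{6}$$

The algorithm uses only $T$ and evaluations of the kernel. It is not computationally efficient; Section 4 addresses this.

### 3.2 Regret analysis (Alg. 1)

**Theorem 1 (Upper bound).** For every kernel, all data, every $P\in[0,2T]$ and every $f\in\mathcal F(P)$, Algorithm 1 satisfies $R_T(f)\lesssim\mathcal R_T(P)$.

**Theorem 2 (Lower bound).** For every kernel and every $P\in[0,2T]$, one has $R^*_T(P)\gtrsim\mathcal R_T(P)$. This also holds for the expected regret of randomized forecasters that know the inputs in advance.

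The proofs are in Appendices A and B. Together they give

$$R_T^*(P)\asymp\mathcal R_T(P),$$

with constants that do not depend on $k$, $T$ or $P$.

**Fast rates without finite dimension.** Let $\mathcal N(k)=\sup_\rho\operatorname{tr}\Sigma_\rho^{1/2}\in[1,\infty]$.

**Corollary 1.** For $1\le P\le T$,

$$R_T^*(P)\asymp\inf_{u>0}\{T/u+P\Lambda(u)\},\qquad (TP^2)^{1/3}\lesssim R_T^*(P)\lesssim\big(\mathcal N(k)^2\,TP^2\big)^{1/3}.$$

For fixed $P\ge1$, one has $R^*_T(P)=O(T^{1/3})$ if and only if $\mathcal N(k)<\infty$.

Thus $\mathcal N(k)^2$ plays the role of the dimension. It equals $d$ for the linear kernel on the unit ball of $\mathbb R^d$.

**The case of Sobolev and Matérn kernels.** The RKHS of the Matérn kernel of order $s-d/2$ on $[0,1]^d$ is the Sobolev space $H^s$, with an equivalent norm.

**Corollary 2.** Let $\mathcal H=H^s([0,1]^d)$ with $s>d/2$, equipped with any equivalent Hilbert norm. For $1\le P\le T$, with constants depending on the kernel,

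$$R_T^*(P)\asymp\begin{cases}T^{1/3}P^{2/3}&\text{if }s>d,\\ T^{1/3}P^{2/3}\log^{2/3}(eT/P)&\text{if }s=d,\\ T^{\frac d{2s+d}}P^{\frac{2s}{2s+d}}&\text{if }s<d.\end{cases}$$

For the Gaussian kernel on $[0,1]^d$, one has $R_T^*(P)\asymp T^{1/3}P^{2/3}$.

For $s>d$, tracking a function is no harder in order than tracking a number. For $s<d$, the regret is that of $P$ unrelated static problems of length $T/P$. Both corollaries are proved in Appendix C.

## 4 Near-minimax regret in polynomial time

### 4.1 Algorithm: Whitened Multiscale Betting

The second forecaster learns each coefficient $\theta_r$ in (2) with its own parameter-free learner. On the raw data this would cost about $\|\theta_r\|\sqrt{\ell_r}$ per coefficient, whatever the kernel. We therefore first whiten the data by one Gaussian process, which reduces the energy of every feature to a common level.

Let $K_r$ be the matrix $K$ with all entries outside $I_r\times I_r$ set to zero. Given parameters $(n,u,v,\eta)$, take

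$$C=\frac vTK+\sum_{r=1}^{T-1}\frac{u\ell_r}{n^2}K_r, \tag{7}$$

and define $W,w_t,\mu_t$ as in Section 2.

**Algorithm 2.** Start with $S_r=0\in\mathcal H$ and $V_r=0$ for every $r$. At round $t$:

1. Receive $x_t$ and compute row $t$ of $W$.
2. For each $r$, set $\xi_{r,t}=\sum_{t'\in I_r,\,t'\le t}W_{tt'}\phi_{t'}$ and add $\|\xi_{r,t}\|^2$ to $V_r$.
3. Predict $\hat y_t=[\mu_t+p_t/w_t]$, where
$$p_t=\frac1{2T}\sum_re^{-\eta^2V_r/2}\Big(\cosh(\eta\|S_r+\xi_{r,t}\|)-\cosh(\eta\|S_r-\xi_{r,t}\|)\Big).$$
4. Observe $y_t$, set $g_t=w_t(y_t-\hat y_t)/2\in[-1,1]$, and add $g_t\xi_{r,t}$ to each $S_r$.

Run one copy for every dyadic $n\in[1,2T]$, $u,v\in[1,T]$ and $\eta\in[\frac1{2T},T]$. Combine the copies by exponential weights with a uniform prior.

### 4.2 Regret guarantees (Alg. 2)

**Theorem 3.** For every kernel, all data, every $P\in[0,2T]$ and every $f\in\mathcal F(P)$, Algorithm 2 satisfies

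$$R_T(f)\lesssim(\log T)^{3/2}\,R_T^*(P).$$

Each round uses at most $T$ kernel evaluations and $O(T^2\log^4T)$ real operations, counting square roots and exponentials as single operations.

The proof is in Appendix D. Up to logarithms, the running time is that of exact kernel ridge regression.

**Other curved losses.** Both upper bounds extend to losses $L_t$ on $[-1,1]$ that are $G$-Lipschitz and $2c$-strongly convex, such as the logistic loss. Put $Y=1+G/(2c)$ and run either algorithm rescaled to labels in $[-Y,Y]$. When it outputs $z$, predict $[z]$ and feed it the label

$$\tilde y=z-L_t'(z)/(2c)\ \text{ if }|z|\le1,\qquad \tilde y=-Y\operatorname{sign}(z)\ \text{ otherwise}.$$

For every $a\in[-1,1]$ we then have $L_t([z])-L_t(a)\le c\big((z-\tilde y)^2-(a-\tilde y)^2\big)$. For $|z|\le1$ this is strong convexity. For $z>1$ the right side is $c(z-a)(z+a+2Y)\ge G(1-a)$, and $z<-1$ is symmetric. Hence the bounds of Theorems 1 and 3 hold with an extra factor $cY^2$.

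## Conclusion and perspectives

The minimax dynamic regret of kernel regression is determined by two functions of the covariance spectrum: $\log(1+x)$ for the static part and $\sqrt{1+x}-1$ for the drift. The characterization is exact up to universal constants, and one forecaster attains it for all path lengths. Our polynomial-time forecaster loses a factor $\log^{3/2}T$, and we do not know whether this loss can be removed. Labels of unknown range, and drift measured in a norm weaker than that of $\mathcal H$, are not covered here.

## References

1. D. Baby and Y.-X. Wang. Optimal dynamic regret in exp-concave online learning. COLT, 2021.
2. D. Baby, H. Hasson and Y. Wang. Dynamic regret for strongly adaptive methods and optimality of online KRR. arXiv:2111.11550.
3. D. E. Edmunds and H. Triebel. *Function Spaces, Entropy Numbers, Differential Operators*. Cambridge University Press, 1996.
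4. N. Cesa-Bianchi and G. Lugosi. *Prediction, Learning, and Games*. Cambridge University Press, 2006.
5. V. Chernozhukov, C. Hansen and Y. Liao. A lava attack on the recovery of sums of dense and sparse signals. *Annals of Statistics*, 2017.
6. A. Cutkosky and F. Orabona. Black-box reductions for parameter-free online learning in Banach spaces. COLT, 2018.
7. A. Jacobsen and A. Cutkosky. Online linear regression in dynamic environments via discounting. ICML, 2024.
8. A. Jacobsen, A. Rudi, F. Orabona and N. Cesa-Bianchi. Dynamic regret reduces to kernelized static regret. arXiv:2507.05478.
9. R. Jézéquel, P. Gaillard and A. Rudi. Efficient online learning with kernels for adversarial large scale problems. NeurIPS, 2019.
10. Y. Li, W. Wu, H. Zhang, Q. Wang, C. Zhang, C. Zheng, C. Fang, H. Li and Z. Lin. Dimension-optimal dynamic regret in exp-concave online learning. arXiv:2610.20187.
11. P. Liautaud, P. Gaillard and O. Wintenberger. Minimax adaptive online nonparametric regression over Besov spaces. arXiv:2505.19741.
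12. I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Annals of Probability*, 1994.
13. A. Raj, P. Gaillard and C. Saad. Non-stationary online regression. arXiv:2011.06957.
14. D. B. Rokhlin. A hierarchical Vovk–Azoury–Warmuth forecaster with discounting for online regression in RKHS. arXiv:2506.22631.
15. D. B. Rokhlin and G. A. Karapetyants. Dynamic regret for online regression in RKHS via discounted VAW and subspace approximation. arXiv:2604.25021.
16. N. Srinivas, A. Krause, S. Kakade and M. Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. ICML, 2010.
17. Y. Wang, W. Yang, S. Yang, W. Jiang, Y. Wan and L. Zhang. From switching to dynamic regret: a simple reduction via unbiased random sequences. arXiv:2609.20968.
18. L. Zhang, S. Lu and Z.-H. Zhou. Adaptive online learning in dynamic environments. NeurIPS, 2018.
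19. Y.-J. Zhang, P. Zhao and M. Sugiyama. Non-stationary online learning for curved losses: improved dynamic regret via mixability. ICML, 2025.
20. Z. Zhang, A. Cutkosky and I. Paschalidis. Unconstrained dynamic regret via sparse coding. NeurIPS, 2023.
21. F. Zhdanov and Y. Kalnishkan. An identity for kernel ridge regression. *Theoretical Computer Science*, 2013.
22. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML, 2003.

# Appendix

## A Proof of Theorem 1

Round $P$ up to the next grid value $P'$. Either $P'\le2P$, and then $\mathcal D_T(P')\le4\mathcal D_T(P)$, or $P'\le1/T$, and then $\mathcal D_T(P')\le1$. By Lemma 1(2), we may therefore assume that $P$ is on the grid.

Fix $f\in\mathcal F(P)$, the data, and grid values $u,v$. The choice of $n$ gives $(T/P)^{2/3}\le n\le2(T/P)^{2/3}$, so

$$M+P\sqrt n\lesssim1+(TP^2)^{1/3}. \tag{8}$$

In this appendix, sums over $r$ run over the indices with $\ell_r<n$.

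**Step 1: Bounding the log-determinant for every clock.** We apply subadditivity to the terms of (6). The nonzero eigenvalues of $K/T$ are those of $\Sigma_\rho$ for the empirical design $\rho$. So the first term contributes at most $\gamma(v)$.

The $j$-th cosine term has the form $c_jDKD$, where $c_j=\frac uT\frac{m^2}{m^2+j^2}$ and $D$ is diagonal with $D^2\preceq I$. Hence

$$\det(I+c_jDKD)=\det(I+c_jK^{1/2}D^2K^{1/2})\le\det(I+c_jK).$$

For $x\ge0$,

$$\sum_{j\ge1}\log\Big(1+\frac{xm^2}{m^2+j^2}\Big)\le\int_0^\infty\log\frac{m^2(1+x)+\omega^2}{m^2+\omega^2}\,d\omega=\pi m\big(\sqrt{1+x}-1\big).$$

Applying this to the eigenvalues of $uK/T$ bounds the total contribution of the cosine terms by $\pi m\Lambda(u)$. The term of index $r$ contributes at most its trace, which is at most $\tau_r$. Thus

$$\log\det(I+C)\le\gamma(v)+\pi m\Lambda(u)+\sum_r\tau_r. \tag{9}$$

**Step 2: The oracle clock.** Set $\zeta_0=0$ and

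$$\zeta_{i+1}-\zeta_i=\frac1{2M}\Big\lceil\frac MP\|f_{(i+1)n}-f_{in}\|\Big\rceil,\qquad0\le i\le M-2 .$$

These increments sum to at most $1$, so the clock is admissible. Let $F:[0,1]\to\mathcal H$ interpolate linearly the values $F(\zeta_i)=f_{in}$, and be constant after $\zeta_{M-1}$. It is well defined, because a zero increment joins equal values. It is $2P$-Lipschitz and stays in the unit ball.

Expand $F(\zeta)=F_0+\sqrt2\sum_{j\ge1}F_j\cos(\pi j\zeta)$. Parseval's identity for $F$ and for $F'$ gives

$$\sum_{j\ge0}\|F_j\|^2\le1,\qquad\sum_{j\ge1}j^2\|F_j\|^2\le4P^2/\pi^2\le P^2 .$$

In particular the series converges uniformly, and

$$\sum_{j\ge1}(1+j^2/m^2)\|F_j\|^2\le2b^2. \tag{10}$$

**Step 3: Unbiased rounding inside the blocks.** Let $a_r=\sqrt{\ell_r}\|\theta_r\|$. Independently for each $r$, draw $\tau_r\in\{\lfloor a_r\rfloor,\lceil a_r\rceil\}$ with mean $a_r$. Then $\operatorname{Var}\tau_r\le a_r$. This randomness is used only in the analysis.

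The matrix (6) is the Gram matrix of the vectors $\psi_t$ with components

$$\sqrt{v/T}\,\phi_t,\qquad\sqrt{c_j}\cos(\pi j\zeta(t))\,\phi_t,\qquad\sqrt{\tau_r/\ell_r}\,\mathbf 1_{\{t\in I_r\}}\phi_t .$$

Let $\vartheta$ have the corresponding components

$$\sqrt{T/v}\,F_0,\qquad\sqrt{2/c_j}\,F_j,\qquad\sqrt{\tau_r}\,\theta_r/\|\theta_r\|,$$

where terms with $\theta_r=0$ are taken to be zero. By (10),

$$\|\vartheta\|^2\le T/v+4Tb^2/u+\sum_r\tau_r. \tag{11}$$

Moreover,

$$\langle\vartheta,\psi_t\rangle=f_{n\lfloor t/n\rfloor}(x_t)+\sum_{r:\ t\in I_r}\frac{\tau_r}{a_r}\theta_r(x_t).$$

By (2), its expectation is $f_t(x_t)$. Using independence and $\sum_{t\in I_r}\theta_r(x_t)^2\le a_r^2$, we obtain

$$\mathbb E\sum_t(y_t-\langle\vartheta,\psi_t\rangle)^2\le\sum_t(y_t-f_t(x_t))^2+\sum_ra_r. \tag{12}$$

**Step 4: Prior weight and conclusion.** There are $\binom{3M}M\le8^M$ clocks and $O(\log^3T)$ triples $(P,u,v)$. At most $2^iM$ indices have $\ell_r=2^{-i}n$. Hence $\sum_r-\log(1-q_r)\le2\sum_rq_r\le2M$. The prior weight $\pi_e$ of the expert built above therefore satisfies

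$$\log(1/\pi_e)\lesssim\log T+M+\sum_r\tau_r\log(n/\ell_r).$$

The aggregation bound holds for every value of $(\tau_r)$. Combine it with (4), (5), (9) and (11), take expectations, and use (12). This gives

$$R_T(f)\lesssim\frac Tv+\gamma(v)+\frac{Tb^2}u+m\Lambda(u)+\log T+M+\sum_ra_r\log\frac n{\ell_r}.$$

By (3), the last sum is at most $P\sqrt n\sum_{i\ge1}i\,2^{-i/2}\lesssim P\sqrt n$. Minimizing over $u,v$ and applying (8) and Lemma 1 completes the proof. ∎

## B Proof of Theorem 2

We first prove a static lower bound for arbitrary features. A log-determinant lower bound for a penalized regret, with labels of size $\sqrt{\log T}$, appears in [2]. Here the labels and the comparator must stay bounded, so we use a stopped martingale. The greedy choice of design follows [16].

**Lemma 2.** Let $Z_0,\dots,Z_{N-1}$ be nonempty subsets of the unit ball of a Hilbert space, not all equal to $\{0\}$. Define

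$$\Gamma(\lambda)=\sup\log\det\Big(I+\frac1\lambda\sum_t\mathbb E_{\psi\sim\rho_t}[\psi\otimes\psi]\Big),$$

where the supremum is over finitely supported probability measures $\rho_t$ on $Z_t$. There exist deterministic $\psi_t\in Z_t$, random labels in $[-1,1]$ and a random $\vartheta$ with $\|\vartheta\|\le1$ such that every forecaster satisfies

$$\mathbb E\sum_t\big((y_t-\hat y_t)^2-(y_t-\langle\vartheta,\psi_t\rangle)^2\big)\gtrsim\inf_{\lambda>0}\{\lambda+\Gamma(\lambda)\}.$$

*Proof.* The function $\Gamma$ is positive and nonincreasing, and $\lambda\Gamma(\lambda)$ is nondecreasing and at most $N$. So $\Gamma$ is continuous, and there is a $\lambda>0$ with $\Gamma(\lambda)=\lambda$. It suffices to bound the regret below by a constant times this $\lambda$.

*The design.* Let $A_t=\lambda I+\sum_{t'<t}\psi_{t'}\otimes\psi_{t'}$. Choose $\psi_t\in Z_t$ so that $\sigma_t^2:=\langle\psi_t,A_t^{-1}\psi_t\rangle$ is at least half of its supremum over $Z_t$. Then

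$$\Delta:=\log\det(A_N/\lambda)=\sum_t\log(1+\sigma_t^2)\le\Gamma(\lambda)=\lambda .$$

For any $Q=\sum_t\mathbb E_{\rho_t}[\psi\otimes\psi]$, monotonicity and concavity of $\log\det$ give

$$\log\det(I+Q/\lambda)\le\log\det\big((A_N+Q)/\lambda\big)\le\Delta+\operatorname{tr}(A_N^{-1}Q)\le3\sum_t\sigma_t^2 .$$

Hence $\sum_t\sigma_t^2\ge\lambda/3$. Also $\log(1+\|\psi_t\|^2/\lambda)\le\Gamma(\lambda)=\lambda$, so $\sigma_t^2\le\min(1/\lambda,e^\lambda-1)\le2$. Therefore

$$\sum_t\frac{\sigma_t^2}{1+\sigma_t^2}\ge\frac\lambda9. \tag{13}$$

*The labels.* Let $\vartheta_t=A_t^{-1}\sum_{t'<t}y_{t'}\psi_{t'}$ be the ridge estimator, and let $\varepsilon_t$ be independent uniform signs. Set

$$y_t=\langle\vartheta_t,\psi_t\rangle+\varepsilon_t\chi_t/8,\qquad\chi_t=\mathbf 1\{\max_{t'\le t}\|\vartheta_{t'}\|\le1/2\}.$$

Then $\vartheta_{t+1}=\vartheta_t+(\varepsilon_t\chi_t/8)A_{t+1}^{-1}\psi_t$ is a martingale. The Sherman–Morrison formula gives $\operatorname{tr}(A_t^{-1}-A_{t+1}^{-1})=(1+\sigma_t^2)\|A_{t+1}^{-1}\psi_t\|^2$. Using $x/(1+x)\le\log(1+x)$, we get

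$$\sum_t\|A_{t+1}^{-1}\psi_t\|^2\le\operatorname{tr}(\lambda^{-1}I-A_N^{-1})\le\Delta/\lambda\le1 .$$

Each step of the martingale thus has norm at most $1/8$. It follows that $\|\vartheta_t\|\le5/8$ and $|y_t|\le3/4$ always. Moreover $\mathbb E\|\vartheta_N\|^2\le1/64$, so Doob's inequality gives $\mathbb E\chi_t\ge15/16$ for every $t$.

*The regret.* Every forecaster has expected loss at least $\sum_t\mathbb E\chi_t/64$. By (4) applied to the vectors $\psi_t/\sqrt\lambda$, the comparator $\vartheta=\vartheta_N$ has loss at most $\sum_t\chi_t/(64(1+\sigma_t^2))$. By (13), the expected regret is at least $\frac{15}{16}\cdot\frac1{64}\cdot\frac\lambda9$. ∎

**Step 1: The static term.** Take $N=T$ and $Z_t=\phi(\mathcal X)$. Then $\Gamma(\lambda)\ge\gamma(T/\lambda)$. Constant comparators belong to $\mathcal F(P)$, so Lemma 2 gives $R_T^*(P)\gtrsim\mathcal S_T$.

**Step 2: One epoch of drift.** Assume $P>0$, since $\mathcal D_T(0)=0$. Let $m'=\lfloor\min(m,T)\rfloor$ and $L=\lfloor T/m'\rfloor$. Then $m/2\le m'\le m$ and $m'L\ge T/2$. Apply Lemma 2 in $\mathcal H^L$, with $N=L$ and

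$$Z_t=\Big\{\frac b{2\sqrt L}\big(\underbrace{\phi(x),\dots,\phi(x)}_{t+1\text{ times}},0,\dots,0\big):x\in\mathcal X\Big\}.$$

A vector $\vartheta=(h_0,\dots,h_{L-1})$ of the unit ball corresponds to the comparator $f_t=\frac b{2\sqrt L}\sum_{i\le t}h_i$. By Cauchy–Schwarz, this path has length at most $b/2$ when started from $0$.

Use the same design $\rho$ at all times. The operator $\sum_t\mathbb E[\psi\otimes\psi]$ is then $\frac{b^2}{4L}H\otimes\Sigma_\rho$, where $H=(L-\max(i,i'))_{0\le i,i'<L}$. Up to reversal of the indices, $H$ is the covariance matrix of a simple random walk. Its eigenvalues are

$$\Big(4\sin^2\frac{(2j-1)\pi}{4L+2}\Big)^{-1}\ge\frac{L^2}{\pi^2j^2},\qquad1\le j\le L .$$

Put $u=Lb^2/\lambda$. By concavity of the logarithm,

$$\Gamma(\lambda)\ge\frac1{4\pi^2}\sup_\rho\sum_{j=1}^L\operatorname{tr}\log(I+u\Sigma_\rho/j^2).$$

For $0\le x\le L^2$ we have

$$\sum_{j=1}^L\log(1+x/j^2)\ge\tfrac13\big(\sqrt{1+x}-1\big).$$

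Indeed, if $x\le1$, the first term is at least $x/2$. If $x>1$, the first $\lfloor\sqrt x\rfloor$ terms are each at least $\log2$.

The eigenvalues of $\Sigma_\rho$ are at most $1$, so $\Gamma(\lambda)\gtrsim\Lambda(u)$ whenever $u\le L^2$. If $u>L^2$, monotonicity gives $\Gamma(\lambda)\gtrsim\Lambda(L^2)$. Since $\Lambda(L^2)\ge0.4$, this is at least a constant times $Lb^2/L^2+\Lambda(L^2)$. In both cases, the expected regret over the epoch is at least a constant times

$$\inf_{u>0}\{Lb^2/u+\Lambda(u)\}.$$

**Step 3: Concatenation and conclusion.** Run $m'$ independent epochs. In the remaining rounds, use the label $0$ and the comparator $0$. Each epoch leaves $0$ and returns to it with total length at most $b$. The resulting comparator has norm at most $1/2$ and path length at most $m'b\le P$. The expected regrets add up, so

$$R_T^*(P)\gtrsim\inf_{u>0}\{m'Lb^2/u+m'\Lambda(u)\}\ge\mathcal D_T(P)/2 .$$

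Together with Step 1, this proves the theorem. The inputs are deterministic and the labels do not depend on the predictions, which gives its last assertion. ∎

## C Proofs of Corollaries 1 and 2

**Corollary 1.** For $P\ge1$, the inequality $\gamma\le2\Lambda$ gives $\mathcal S_T\le2\mathcal D_T(P)$. This proves the formula for $R^*_T(P)$. The lower bound is Lemma 1(2). The upper bound follows from $\Lambda(u)\le\mathcal N(k)\sqrt u$ by optimizing over $u$.

For each $x\ge0$, the ratio $(\sqrt{1+ux}-1)/\sqrt u$ increases to $\sqrt x$ as $u\to\infty$. Hence $\Lambda(u)/\sqrt u$ increases to $\mathcal N(k)$. Suppose that $\mathcal N(k)=\infty$. For every $A$ there is then a $u_A$ with $\Lambda(u)\ge A\sqrt u$ for all $u\ge u_A$. Thus $R_T^*(P)\gtrsim\min\{T/u_A,(A^2T)^{1/3}\}$, and $R_T^*(P)/T^{1/3}\to\infty$. ∎

**Corollary 2.** Constants here may depend on the kernel. Let $\nu_1(\rho)\ge\nu_2(\rho)\ge\dots$ be the eigenvalues of $\Sigma_\rho$.

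*Upper bound on the spectrum.* Apply a bounded linear extension operator from $H^s([0,1]^d)$ to $H^s$ of a larger torus. Let $U\subset\mathcal H$ be the subspace on which the $N$ lowest Fourier coefficients of the extension vanish. It has codimension at most $N$. By Cauchy–Schwarz, $h(x)^2\lesssim N^{1-2s/d}\|h\|^2$ for all $h\in U$ and all $x$.

The projection of each $\phi(x)$ onto $U$ therefore has squared norm $\lesssim N^{1-2s/d}$. It follows that $\sum_{j>N}\nu_j(\rho)\lesssim N^{1-2s/d}$, and hence $\nu_j(\rho)\lesssim j^{-2s/d}$ uniformly in $\rho$.

*Lower bound on the spectrum.* The singular values of the embedding $H^s([0,1]^d)\to L^2([0,1]^d)$ are of order $j^{-s/d}$ [3, §3.3]. So the covariance operator of Lebesgue measure has eigenvalues of order $j^{-2s/d}$. Since $\phi$ is continuous, this operator is a norm limit of operators $\Sigma_\rho$ with finitely supported $\rho$.

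*The rates.* Since $\sqrt{1+x}-1\asymp\min(x,\sqrt x)$, for $u\ge1$ we obtain

$$\Lambda(u)\asymp\sum_{j\ge1}\min\big(uj^{-2s/d},\sqrt u\,j^{-s/d}\big)\asymp\begin{cases}\sqrt u&s>d,\\ \sqrt u\log(eu)&s=d,\\ u^{d/(2s)}&s<d.\end{cases}$$

By Corollary 1, $R_T^*(P)\asymp P\inf_u\{(T/P)/u+\Lambda(u)\}$. Values $u<1$ do not improve the order of this infimum, because $T/P\ge1$. Optimizing over $u\ge1$ gives the three rates.

The Gaussian RKHS embeds continuously in $H^s([0,1]^d)$ for every $s$. The upper bound on the spectrum uses only this embedding. Taking $s>d$ gives $\mathcal N(k)<\infty$, and Corollary 1 applies. ∎

## D Proof of Theorem 3

Fix $f\in\mathcal F(P)$ and dyadic $u,v\in[1,T]$. Let $n\ge1$ be the smallest power of two with $n\ge T/m$, so that $n\le2T/m$. The lengths $\ell_r$ take at most $J\lesssim\log T$ values.

If $P\le1$, no index has $\ell_r=n$. If $P>1$, at most $P$ indices do. Since $\|\theta_r\|\le2$ for all $r$, (3) gives

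$$\sum_r\|\theta_r\|\le2PJ. \tag{14}$$

We analyze the copy with these parameters and with a value of $\eta$ chosen in Step 3.

**Step 1: Whitening reduces the energy of the features.** Write $\kappa_r=u\ell_r/n^2$. The matrix $K_r/|I_r|$ has the same nonzero eigenvalues as some $\Sigma_\rho$. By Lemma 1(1),

$$\log\det(I+\kappa_rK_r)\le\gamma(u\ell_r^2/n^2)\le2(\ell_r/n)\Lambda(u).$$

At most $T/\ell\le mn/\ell$ indices have $\ell_r=\ell$. Subadditivity in (7) gives

$$\log\det(I+C)\le\gamma(v)+2Jm\Lambda(u). \tag{15}$$

Since $C\succeq\kappa_rK_r$, we also have, for every $r$,

$$\sum_t\|\xi_{r,t}\|^2=\operatorname{tr}\big((I+C)^{-1}K_r\big)\le\frac{\log\det(I+\kappa_rK_r)}{\kappa_r}\le\frac{2n\Lambda(u)}u=:E. \tag{16}$$

**Step 2: Reduction to a linear game.** Define $h\in\mathbb R^T$ by $h_t=f_t(x_t)-f_0(x_t)$. By (2), $(Wh)_t=\sum_r\langle\theta_r,\xi_{r,t}\rangle$. Since $C\succeq(v/T)K$, identity (4) gives

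$$\|W(y-h)\|^2\le\sum_t(y_t-f_t(x_t))^2+T/v. \tag{17}$$

Put $\bar y_t=\mu_t+p_t/w_t$ and $y_t^*=\mu_t+(Wh)_t/w_t$. Then $(W(y-h))_t=w_t(y_t-y_t^*)$. As in the constraint reduction of [6], clipping ensures that $(y_t-\hat y_t)(\bar y_t-\hat y_t)\le0$. Hence

$$(y_t-\hat y_t)^2\le(y_t-y_t^*)^2+2(y_t-\hat y_t)(y_t^*-\hat y_t)\le(y_t-y_t^*)^2+2(y_t-\hat y_t)(y_t^*-\bar y_t).$$

Multiply by $w_t^2$ and sum over $t$. With (5) and (17), this yields

$$R_T(f)\le\frac Tv+4\log\det(I+C)+4\sum_tg_t\Big(\sum_r\langle\theta_r,\xi_{r,t}\rangle-p_t\Big). \tag{18}$$

**Step 3: Bounding the linear regret.** We use the hyperbolic cosine potential of [12]. For $S,\xi\in\mathcal H$,

$$\tfrac12\big(\cosh\|S+\xi\|+\cosh\|S-\xi\|\big)\le\cosh\|S\|\cosh\|\xi\|\le e^{\|\xi\|^2/2}\cosh\|S\|. \tag{19}$$

The first inequality holds because $x\mapsto\cosh\sqrt x$ is convex, so for fixed norms the left side is largest when $S$ and $\xi$ are collinear.

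Let $\Psi_t$ be the value of $\frac1T\sum_re^{-\eta^2V_r/2}\cosh(\eta\|S_r\|)$ before round $t$. Then $\Psi_0\le1$. The map $g\mapsto\cosh(\eta\|S+g\xi\|)$ is convex, so on $[-1,1]$ it lies below its chord. By (19) and the definition of $p_t$, we get $\Psi_{t+1}\le\Psi_t+g_tp_t$.

Using (16) and the final values of $S_r$, the last sum in (18) is therefore at most

$$1+\sum_r\Big(\|\theta_r\|\|S_r\|-\frac{e^{\eta\|S_r\|-\eta^2E/2}}{2T}\Big)\le1+\sum_{r:\ \theta_r\ne0}\|\theta_r\|\Big(\frac{\eta E}2+\frac1\eta\log\frac{2T\|\theta_r\|}\eta\Big).$$

The inequality follows by maximizing each term over $\|S_r\|$.

By Lemma 1(1), $0.8/\sqrt T\le E\le2T$. Thus $\eta^*=\sqrt{(\log T)/E}$ lies in $[1/T,T]$, and the grid contains some $\eta\in(\eta^*/2,\eta^*]$. For this $\eta$, each logarithm above is at most $\log(8T^2)\le4\log T$. By (14), the last sum in (18) is at most

$$1+17PJ\sqrt{E\log T}. \tag{20}$$

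**Step 4: Conclusion and complexity.** Since $n\le2T/m$ and $P=mb$,

$$P\sqrt E\le2\sqrt{\frac{Tb^2}u\cdot m\Lambda(u)}\le\frac{Tb^2}u+m\Lambda(u).$$

Combining this with (15), (18) and (20) shows that the chosen copy has regret

$$R_T(f)\lesssim1+\frac Tv+\gamma(v)+(\log T)^{3/2}\Big(\frac{Tb^2}u+m\Lambda(u)\Big).$$

Aggregating the $O(\log^4T)$ copies adds $O(\log\log T)$. Lemma 1 and Theorem 2 give the stated bound.

In each copy, a new row of $W$ costs $O(T^2)$ operations. The vectors $S_r$ and $\xi_{r,t}$ are stored as combinations of $\{\phi_{t'}:t'\in I_r\}$, so their norms and inner product cost $O(|I_r|^2)$. The intervals of a given level are disjoint, hence $\sum_r|I_r|^2\le T\sum_{\ell\le n}\ell=O(T^2)$, where $\ell$ runs over powers of two. ∎

## E Proof of Lemma 1

**Part 1.** The lower bound on $\Lambda$ comes from Dirac masses at points where $k(x,x)$ approaches $1$. The same designs give $\gamma(v)\ge\log(1+v)$. The bounds $\Lambda(u)\le u/2$ and $\gamma(v)\le v$ follow from $\operatorname{tr}\Sigma_\rho\le1$.

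For $x\ge0$, put $w=\sqrt{1+x}-1$. Then $1+\varepsilon^2x=1+\varepsilon^2w^2+2\varepsilon^2w\le(1+\varepsilon w)^2$, so $\log(1+\varepsilon^2x)\le2\varepsilon w$. Apply this to the eigenvalues of $u\Sigma_\rho$.

**Part 2.** Considering $v\le\sqrt T$ and $v>\sqrt T$ separately gives $\mathcal S_T\ge\frac12\log T$. For $u\ge1$ we have $\Lambda(u)\ge0.4\sqrt u$, so the arithmetic–geometric mean inequality gives

$$Tb^2/u+m\Lambda(u)\gtrsim(Tb^2m^2)^{1/3}=(TP^2)^{1/3}.$$

For $u<1$ the left side is at least $Tb^2$. In that case we use $(TP^2)^{1/3}\lesssim1+Tb^2$, which holds because $P\le2T$.

**Part 3.** Replacing a value of $u$ or $v$ above $T$ by $T$ adds at most $1$. Replacing $v<1$ by $1$ adds at most $\gamma(1)\le1$. Replacing $u<1$ by $1$ adds at most $m/2\le1+Tb^2/u$. Rounding down to a dyadic number at most doubles each objective. The additive constants are absorbed by Part 2. ∎
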